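\documentclass[preprintnumbers,amsmath,amssymb]{revtex4}

\def\beq{\begin{equation}}
\def\eeq{\end{equation}}

\begin{document}

\title{The effective geometry of a rotating self-gravitating polytrope has no hidden symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The null geodesics of the acoustic metric of a rotating, self-gravitating Newtonian polytrope are shown to have no hidden constant of motion. For every index $n>0$ and every nonzero rotation law, uniform or differential, below mass shedding, the stationary Killing and conformal Killing tensors of all ranks are generated by the metric and the two obvious Killing vectors. No explicit background solution and no slow-rotation expansion are needed. For uniform rotation, sound rays are therefore not analytically integrable, and the spatial wave operator commutes with no nontrivial differential operator.
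\end{abstract}

\maketitle

\section{Introduction}

Sound rays in a moving barotropic fluid are the null geodesics of a Lorentzian ``acoustic metric,'' a description due to Unruh \cite{unruh} and Visser \cite{visser}. The associated wave theory has been extended to flows with vorticity \cite{rota} and to spherical self-gravitating polytropes \cite{bcf}. Questions about stellar acoustics can thus be posed in the language of General Relativity.

Bini, Cherubini, Filippi and Geralico \cite{bcfg} applied this framework to the uniformly rotating polytrope of index $n=1$, using a truncation of Williams' series \cite{williams} as background. They found a static geometry with a curvature singularity at the surface, and integrated special classes of rays numerically. They also observed that the wave equation, written in spherical coordinates, does not separate. This leaves open whether better coordinates exist or, more generally, whether there is a further constant of motion of some degree in the momenta, like Carter's constant in the Kerr spacetime \cite{carter}.

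The strongest evidence against such a constant is numerical. Ligni\`eres and Georgeot \cite{lg} computed Poincar\'e sections for rays in uniformly rotating polytropic models and found chaotic regions. Rigorous work on metrics whose sound speed vanishes at the surface covers the boundary behavior of geodesics and inverse problems \cite{dhikm}, as well as spectral asymptotics \cite{cdv}, but to our knowledge not integrability. For relativistic spacetimes, Killing tensors have been excluded up to a fixed rank by computer algebra \cite{km,vollmer}, and meromorphic integrals have been excluded for a Zipoy-Voorhees metric by differential Galois theory \cite{mps}. These computations start from a metric in closed form, which is not available for a rotating polytrope.

In the present paper we prove that energy and axial angular momentum generate all the stationary constants of motion of sound rays that are polynomial in the momenta. This holds for every degree, every index $n>0$ and every nonzero rotation law, provided the surface gravity does not vanish. The proof uses the singularity at the surface. There differential rotation obstructs a further integral at leading order. For uniform rotation of a nonspherical body, an integral of any degree forces separability to all orders at the surface, and we show that this contradicts the Lane-Emden equation. The reduction to the separable case is an analog of the theorem that polynomially integrable billiards are bounded by conics, due to Bolotin, Bialy, Mironov and Glutsyuk (see Ref.~\cite{glutsyuk}), but it does not rely on that theorem.

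Section II develops the general theory of polynomial integrals near the surface. Section III combines it with the Lane-Emden equation to obtain the main theorem and its consequences for the perturbations. Section IV discusses the scope of the result, and the Appendix justifies the expansions used.

\section{Rotating self-gravitating polytropes}

\subsection{General equations}

Consider a fluid with pressure $P=K\rho^{1+1/n}$, $n>0$, and write $\rho=\rho_c\Theta^n$. Lengths are measured in the Lane-Emden unit $[(n+1)K\rho_c^{1/n-1}/4\pi G]^{1/2}$ and the time $\eta$ in the unit $(n/4\pi G\rho_c)^{1/2}$. The speed of sound is then $\sqrt\Theta$. We use cylindrical coordinates $(\varpi,\phi,z)$ and let the angular velocity $\omega$ be a smooth function of $\varpi^2$. In the region $D$ occupied by the fluid, equilibrium requires
\beq
\label{equil}
\Theta=-\chi+\frac1n\int_0^\varpi\omega^2\varpi'\,d\varpi'\,,\qquad
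\chi(\vec x)={\rm const}-\frac1{4\pi}\int_D\frac{\Theta^n(\vec x\,')}{|\vec x-\vec x\,'|}\,d^3x'\,.
\eeq
For uniform rotation we set $\beta=2\omega^2/n$, the parameter of Ref.~\cite{bcfg}. Then $\Theta=-\chi+\beta\varpi^2/4$ obeys the Lane-Emden equation
\beq
\label{LE}
\nabla^2\Theta=\beta-\Theta^n\,.
\eeq

We call an axisymmetric solution of Eq.~(\ref{equil}) {\it regular} if $D$ is a bounded domain with connected boundary $\Sigma$, the function $\Theta$ is continuous on $\bar D$, positive in $D$ and zero on $\Sigma$, and the surface gravity $g=|\nabla\Theta|$ vanishes nowhere on $\Sigma$. The last condition says that the body is below mass shedding. Both stars and rings are allowed, and no equatorial symmetry is assumed. For $1<n<5$ and slow uniform or differential rotation, such solutions are constructed in Ref.~\cite{jm}.

Let $\Gamma$ be the meridian curve of $\Sigma$ in the half-plane $\varpi>0$. It is connected, and it is either closed or has both ends on the axis. The Appendix shows that $\Gamma$ is smooth and that
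\beq
\label{expTheta}
\Theta\sim u\sum_{i,j\ge0}\Theta_{ij}(v)\,u^{\,i+j(n+1)}\,,\qquad \Theta_{00}>0\,,
\eeq
in any smooth meridional coordinates $(u,v)$ in which $\Gamma$ is $u=0$ and the fluid is $u>0$.

\subsection{The effective geometry}
\label{sec:geom}

Up to a constant factor the acoustic line element is
\beq
\label{metric}
ds^2=\Theta^{n-1/2}\left[-\Theta\,d\eta^2+d\varpi^2+dz^2+\varpi^2(d\phi-\omega\,d\eta)^2\right]\,.
\eeq
For $n=1$ and constant $\omega$ this is the metric of Ref.~\cite{bcfg}. The momenta $E=-p_\eta$ and $L=p_\phi$ are conserved, and the null cone is
\beq
\label{cone}
(E-\omega L)^2=\Theta\left(p_\varpi^2+p_z^2+L^2/\varpi^2\right)\,.
\eeq

By an {\it integral} we mean a homogeneous polynomial $I$ in the four momenta, with smooth complex coefficients, which is constant along null geodesics. We require it to be stationary, that is, independent of time in the inertial frame or in some uniformly rotating frame. Nothing is assumed about its behavior at $\Sigma$. Every stationary Killing or conformal Killing tensor defines an integral $I=I^{\mu_1\ldots\mu_m}p_{\mu_1}\cdots p_{\mu_m}$. An integral is {\it trivial} if it agrees on the null cone with a polynomial in $E$ and $L$ with constant coefficients. We begin with two reductions.

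{\it An axisymmetric integral which is trivial over an open set is trivial everywhere.} Subtract the polynomial in $E$ and $L$. Let $O$ be the largest open subset of the meridian section of $D$ over which $I$ vanishes on the null cone. If $O$ is not the whole section, some disc in $O$ touches $\partial O$ at a point $x$ of the section. From every point near $x$ an open set of null directions leads into the disc. Hence $I$ vanishes there on an open part of the irreducible cone (\ref{cone}), and so on all of it. Thus $x\in O$, a contradiction.

{\it If all axisymmetric integrals are trivial, then all integrals are trivial.} Each Fourier component $I_j\propto e^{ij\phi}$ of an integral is an integral. Suppose that $I_j$ is not zero on the null cone. The product $I_j\bar I_j$ is axisymmetric, so on the cone it equals a nonzero product of constant linear forms $c_1E+c_2L$. At a given point, the polynomials modulo Eq.~(\ref{cone}) form an integral domain whose units are the nonzero constants. The form $c_1E+c_2L$ is prime in this ring if its hyperplane is not tangent to the cone, that is, if
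\beq
c_1^2\,\Theta\neq\varpi^2(c_2+c_1\omega)^2\,.
\eeq
This holds on an inward normal to $\Gamma$ close to the surface, because $\Theta$ has a simple zero there and the square of a smooth function does not. On some open set all the factors are therefore prime, and at each point $I_j$ is a multiple of one of finitely many subproducts. On a smaller open set $I_j$ is a fixed subproduct times a nonzero function of the spacetime point. This function is conserved along all null geodesics, so it is constant. Hence $j=0$.

From now on $I$ is axisymmetric, and thus independent of both $\phi$ and $\eta$.

\subsection{Null geodesics near the surface}

Put $Z=z+i\varpi$ and parametrize $\Gamma$ as $Z_0(v)$, with $|dZ_0/dv|=g$ and with $-i\,dZ_0/dv$ pointing into the fluid. By Borel's lemma there are smooth local coordinates $(u,v)$ with
\beq
\label{Zseries}
Z(u,v)\sim\sum_{j\ge0}\frac{u^j}{j!}\left(-i\frac{d}{dv}\right)^jZ_0(v)\,.
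\eeq
This series satisfies the Cauchy-Riemann equation in $\zeta=u+iv$. Therefore
\beq
dz^2+d\varpi^2=\lambda\,(du^2+dv^2)\,,\qquad \lambda(0,v)=g^2\,,
\eeq
up to terms $O(u^\infty)$, which enter no expansion and will be omitted. With $p=p_u$ and $k=p_v$ the null condition reads
\beq
\label{Pi}
p^2=\Pi\equiv(E-\omega L)^2W-L^2U-k^2\,,\qquad U=\frac\lambda{\varpi^2}\,,\quad W=\frac\lambda\Theta\,.
\eeq
Since $\Theta\simeq g^2u$, Eq.~(\ref{expTheta}) gives
\beq
U\sim\sum_{j\ge0}U_j(v)u^j\,,\qquad W\sim\frac1u+W_0(v)+\sum_{s>0}W_s(v)u^s\,.
\eeq
Here and below the exponents $s$ are real, and finitely many lie below any given bound. Let $\kappa_1$ and $\kappa_2$ be the meridional and azimuthal principal curvatures of $\Sigma$. At $u=0$ we have $\partial_u\ln\lambda=-2g\kappa_1$ and $\partial_u\ln\varpi=-g\kappa_2$, so
\beq
\label{U1}
U_0=\frac{g^2}{\varpi^2}\,,\qquad U_1=\frac{2g^3}{\varpi^2}(\kappa_2-\kappa_1)\,.
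\eeq

By Eq.~(\ref{Pi}) we may write $I=a+pb$, where $a$ and $b$ are polynomials in $(E,L,k)$. The rays are generated by the Hamiltonian $(p^2-\Pi)/2$. Separating the parts of $\dot I=0$ odd and even in $p$ gives
\beq
\label{system}
\partial_ua+{\cal D}b=0\,,\qquad {\cal L}b+{\cal D}a=0\,,
\eeq
where
\beq
{\cal D}=k\,\partial_v+\tfrac12(\partial_v\Pi)\,\partial_k\,,\qquad {\cal L}=\Pi\,\partial_u+\tfrac12\partial_u\Pi\,.
\eeq
The Appendix shows that near any point of $\Gamma$ the functions $a$ and $b$ have expansions in nonnegative real powers of $u$, with coefficients smooth in $v$ and polynomial in $(E,L,k)$. It also shows that $I=0$ over an open set if these expansions vanish. It is therefore enough to study Eq.~(\ref{system}) for formal series, on a short interval of $v$.

\subsection{Differential rotation}

Suppose that $\omega$ is not constant in $D$. Every vertical line through $D$ meets $\Sigma$, so $\omega_0(v)=\omega|_{u=0}$ has nonzero derivative on some interval. Put $N=(E-\omega_0L)^2$. Assign weight $2$ to $u$, weight $-1$ to $k$, and weight $0$ to $v$, $E$ and $L$. The lowest parts of ${\cal D}$ and ${\cal L}$ have weights $-1$ and $-4$, and are given by
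\beq
{\cal D}_0=k\,\partial_v+\frac{\partial_vN}{2u}\,\partial_k\,,\qquad
{\cal L}_0u^s=(s-\tfrac12)Nu^{s-2}-sk^2u^{s-1}\,.
\eeq
The operator ${\cal L}_0$ is injective on finite sums of powers of $u$, since an element of its kernel would need lowest exponent $1/2$ and highest exponent $0$. In particular, $a=0$ implies $b=0$.

Let $a\ne0$, and let $a_q$ be its part of lowest weight $q$. By the second of Eqs.~(\ref{system}) all weights in $b$ are at least $q+3$. The first equation then gives $\partial_ua_q=0$. Hence $a_q=k^df(v,E,L)$, where $d=-q$ is a nonnegative integer and $f\neq0$ is polynomial in $E$ and $L$. At weight $q-1$ we obtain
\beq
\label{diffeq}
{\cal L}_0b_{q+3}=-k^{d+1}\partial_vf-\frac d2\,k^{d-1}f\,\frac{\partial_vN}u\,.
\eeq

Define a linear functional $M$ on the powers of $u$ by $M(u^{-1})=1$, by $M({\cal L}_0u^s)=0$ for $s=1,2,\ldots$, and by $M=0$ on noninteger powers and on powers below $u^{-1}$. It annihilates the whole image of ${\cal L}_0$, and $M(1)=N/2k^2$. Applying it to Eq.~(\ref{diffeq}) gives $N\partial_vf+d\,f\,\partial_vN=0$, that is,
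\beq
[E-\omega_0(v)L]^{2d}f(v,E,L)=F(E,L)\,,
\eeq
where the nonzero polynomial $F$ is independent of $v$.

If $d\ge1$, then $F$ vanishes on infinitely many lines, which is impossible. Thus $d=0$ and $a_q=F(E,L)$. For the integral $I-F$ the series $a$ contains only positive weights. But we have just seen that the lowest weight of a nonzero $a$ cannot be positive. Hence the expansion of $I-F$ vanishes, and we have proved the following.

\medskip\noindent{\bf Proposition 1.} {\it If $\omega$ is not constant in $D$, every integral is trivial.}

\subsection{Uniform rotation}

When $\omega$ is constant, $\epsilon=E-\omega L$ is conserved and the preceding obstruction disappears. We now expand instead around a complex null direction tangent to the surface. Work on an interval where $U_1\ne0$, set $L=1$ by homogeneity, and replace $k$ by
\beq
\label{T}
T=k^2+U_0(v)-\epsilon^2W_0(v)\,.
\eeq
In the variables $(u,v,T,\epsilon)$ we have
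\beq
\Pi=\frac{\epsilon^2}u-T-R\,,\qquad
R=\sum_{j\ge1}U_ju^j-\epsilon^2\sum_{s>0}W_su^s\,,\qquad
{\cal D}=k\left(\partial_v-R_v\,\partial_T\right)\,,
\eeq
where $R_v=\partial_vR$. Equations (\ref{system}) are polynomial in $k$, so they hold for complex $k$. We substitute the power series
\beq
k=k_0\left[1-(T+\epsilon^2W_0)/U_0\right]^{1/2}\,,\qquad k_0=i\sqrt{U_0}\neq0\,.
\eeq
This is a Taylor expansion in the local coordinates $(T,\epsilon)$, so it loses no information.

Now assign weight $1$ to each of $u$, $T$ and $\epsilon$. Each homogeneous part of $a$ or $b$ is a finite sum. Neither ${\cal D}$ nor ${\cal L}$ lowers the weight, and the part of ${\cal L}$ which preserves it is
\beq
\label{L0}
{\cal L}_0u^s=(s-\tfrac12)\epsilon^2u^{s-2}-sTu^{s-1}-(s+\tfrac12)U_1u^s\,.
\eeq
We need two properties of this operator, which are variants of the classical reduction of elliptic integrals. In both, $v$ is fixed, $b$ is a finite sum of real powers of $u$, and all coefficients are rational functions of $T$ and $\epsilon$.

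(i) {\it If ${\cal L}_0b=c_0+c_1u$, then $b=0$ and $c_0=c_1=0$.}

Indeed, ${\cal L}_0$ preserves exponents modulo $1$. Take a nonzero component of $b$ in one such class, with lowest exponent $s_-$ and highest exponent $s_+$. Its image contains $u^{s_--2}$ unless $s_-=1/2$, and it contains $u^{s_+}$ unless $s_+=-1/2$. The two exceptions cannot occur together, so the image is nonzero. The class must therefore be that of the integers. The image then contains two exponents differing by at least $2$, which $c_0+c_1u$ does not.

(ii) {\it Let ${\cal L}_0b=c_0+c_1u^s+c_2u^{s-2}$, where $s>0$, the coefficients $c_1$ and $c_2$ are independent of $T$, and $c_2=0$ if $s\le2$. Then $c_1=c_2=0$.}

To see this, we solve for all real $s$ the recurrence
\beq
(s+\tfrac12)U_1m_s=(s-\tfrac12)\epsilon^2m_{s-2}-sTm_{s-1}\,.
\eeq
In the class of $1/2$, set $m_{-1/2}=1$ and $m_s=0$ for $s<-1/2$, and solve upward. In any other class, with representative $s_0\in(0,1]$, set $m_{s_0}=1$ and $m_{s_0-1}=0$, and solve in both directions. Then $m_0=0$. For $s>0$ the quantity $m_s$ is a nonzero polynomial in $T$, whose degree increases by one when $s$ does. The functional $u^s\mapsto m_s$ annihilates the image of ${\cal L}_0$, so $c_1m_s+c_2m_{s-2}=0$. Comparing degrees in $T$ proves (ii).

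Suppose now that the series $R_v$ is not identically zero on the interval. Its part of lowest weight $s$ is
\beq
r=U_s'(v)\,u^s-\epsilon^2\,W_{s-2}'(v)\,u^{s-2}\,,
\eeq
where the first term is absent if $s$ is not an integer and the second is absent if $s\le2$. Choose $v_0$ at which $r\neq0$. Let $f(T,\epsilon)$ be the coefficient of $u^0$ in $a$ at $v=v_0$, and put $\tilde a=a-f$. Equations (\ref{system}) become
\beq
\label{system2}
\partial_u\tilde a+{\cal D}b=0\,,\qquad {\cal L}b+{\cal D}\tilde a=kR_v\,\partial_Tf\,.
\eeq

Assume that all weights in $\tilde a$ and $b$ are at least $q$. The first equation at weight $q-1$ shows that $\tilde a_q$ is independent of $u$. By the choice of $f$, it therefore vanishes at $v_0$. The second equation at weight $q$ is
\beq
\label{weightq}
{\cal L}_0b_q=-k_0\left(\partial_v\tilde a_q-U_1'\,u\,\partial_T\tilde a_q\right)+\left(kR_v\,\partial_Tf\right)_q\,.
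\eeq
If the last term is identically zero, property (i) gives $b_q=0$ and $\partial_v\tilde a_q=0$, whence $\tilde a_q=0$. Consequently $\tilde a$ and $b$ contain no weight below the lowest weight of $kR_v\partial_Tf$.

If $\partial_Tf\ne0$, let $f_*(T,\epsilon)$ be its lowest part and take $q$ to be the weight of $rf_*$. At $v=v_0$, Eq.~(\ref{weightq}) reads
\beq
{\cal L}_0b_q=-k_0\,\partial_v\tilde a_q+k_0f_*\,r\,.
\eeq
After division by $k_0f_*$, property (ii) gives $r=0$ at $v_0$, a contradiction. Hence $\partial_Tf=0$, and so $\tilde a=b=0$. Then $a$ is a polynomial in $\epsilon$ alone, and $I$ is trivial.

A nontrivial integral thus requires $R_v=0$ wherever $U_1\neq0$. In particular, the continuous function $U_1$ is locally constant where it is nonzero. Since $\Gamma$ is connected, $U_1$ is either a nonzero constant or identically zero. In the latter case $\Sigma$ is totally umbilic by Eq.~(\ref{U1}), and hence a sphere. Summarizing:

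\medskip\noindent{\bf Proposition 2.} {\it Let $\omega$ be constant and let $\Sigma$ not be a sphere. If a nontrivial integral of any degree exists, then all $U_j$ and $W_s$ with $j,s>0$ are constant along $\Gamma$.}
\medskip

In other words, Eq.~(\ref{Pi}) must separate to all orders at the surface, with the quadratic quantity (\ref{T}) as separation constant. Propositions 1 and 2 use the equilibrium equations only through the regularity of $\Sigma$ and the expansion (\ref{expTheta}).

\section{Hidden symmetries of the rotating polytrope}

\subsection{Equilibrium configurations}
\label{sec:equil}

We show that no regular solution of Eq.~(\ref{LE}) with $n>0$, $\beta\geq0$ and a nonspherical surface satisfies the conclusion of Proposition 2. Assume that one does.

\subsubsection{The equation of the surface}

We first use the condition on $U$, in the manner of Darboux's classification of quadratic integrals \cite{whittaker}. Write $Z'=dZ/d\zeta$ and $S=Z-\bar Z$, so that $\lambda=Z'\bar Z'$ and $U=-4Z'\bar Z'/S^2$. Regard $A=Z'^2$ as a function of $Z$, all derivatives being taken on the series (\ref{Zseries}). The condition $\partial_u\partial_vU=0$ is $\partial_\zeta^2U=\partial_{\bar\zeta}^2U$, or explicitly
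\beq
\label{darboux}
12A-6S\,\frac{dA}{dZ}+S^2\frac{d^2A}{dZ^2}=12\bar A+6S\,\frac{d\bar A}{d\bar Z}+S^2\frac{d^2\bar A}{d\bar Z^2}\,.
\eeq
Three derivatives with respect to $Z$ give $S^2\,d^5A/dZ^5=0$. Therefore
\beq
\label{quartic}
Z'^2=A(Z)=A_4Z^4+A_3Z^3+A_2Z^2+A_1Z+A_0
\eeq
along $\Gamma$. Equation (\ref{darboux}) is now a polynomial identity in the independent variables $Z$ and $\bar Z$, and setting $S=0$ shows that the $A_j$ are real.

By Eq.~(\ref{quartic}), $Z(\zeta)$ extends to a nonconstant meromorphic function on the complex plane, namely an elliptic function or a degeneration of one. The same holds for $\bar Z$ as a function of $\bar\zeta=u-iv$. If $A$ has degree $3$ or $4$, then $\int dZ/\sqrt A$ converges at infinity, so $Z(\zeta)$ has a pole.

\subsubsection{The Lane-Emden equation at the surface}

Put $\Theta=\lambda w$, so that $w=1/W$, and let $\sigma=\ln\lambda$, $\tau=\ln\varpi$ and $\partial=(\partial_u,\partial_v)$. Since $\sigma$ is harmonic, Eq.~(\ref{LE}) becomes
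\beq
\label{LEw}
\partial_u^2w+\partial_v^2w+\partial(2\sigma+\tau)\cdot\partial w+Cw=\beta-\lambda^nw^n\,,\qquad C=\partial\sigma\cdot\partial(\sigma+\tau)\,.
\eeq

If $n$ is not an integer, the lowest noninteger power on the right is $-g^{2n}u^n$. The lowest noninteger power in $w$ is then $-g^{2n}u^{n+2}/[(n+1)(n+2)]$, and
\beq
\label{Wn}
W_n=\frac{g^{2n}}{(n+1)(n+2)}\,.
\eeq
In this case, therefore, $g$ must be constant along $\Gamma$.

If $n$ is an integer, then $w=u+w_2u^2+w_3u^3+\ldots$ contains only integer powers. With $B=\partial_u(2\sigma+\tau)$, the orders $u^0$ and $u^1$ of Eq.~(\ref{LEw}) give
\beq
2w_2+B=\beta\,,\qquad 6w_3+2Bw_2+\partial_uB+C=-\delta_{n1}\,g^2\,,
\eeq
with all coefficients evaluated at $u=0$. Since $W_0=-w_2$ and $W_1=w_2^2-w_3$, we find
\beq
\label{W01}
W_0=\tfrac12(B-\beta)\,,\qquad 12W_1=3\beta^2-4\beta B+B^2+2\,\partial_uB+2C+2\delta_{n1}\,g^2\,.
\eeq

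\subsubsection{Exclusion of degrees three and four}

Suppose that $Z$ has a pole at $\zeta_\infty$. Then $Z'$ has a pole of order at least two there.

For noninteger $n$, the product $Z'(iv)\bar Z'(-iv)=g^2$ is a nonzero constant for all complex $v$. Thus $\bar Z'$ has a multiple zero at $-\zeta_\infty$. But a solution of $\bar Z''=\frac12\,dA/d\bar Z$ with $\bar Z'=\bar Z''=0$ at one point is constant, a contradiction.

For integer $n$ we have $W=V(u)+W_0(v)$, where $V=1/u+\sum_{j\ge1}W_ju^j$. Hence
\beq
\partial_vw=-W_0'\,w^2\,,\qquad \partial_v^2w=-W_0''\,w^2+2W_0'^2\,w^3\,.
\eeq
At a fixed real $v$, Eq.~(\ref{LEw}) is thus a nonsingular analytic ordinary differential equation in $u$. Its formal solution converges by Cauchy's theorem, so $V$ is meromorphic in a disc $|u|<u_0$. By Eq.~(\ref{W01}), $W_0$ is meromorphic in the whole $v$ plane. Consequently
\beq
\Theta=\frac{Z'(u+iv)\,\bar Z'(u-iv)}{V(u)+W_0(v)}
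\eeq
is meromorphic for complex $|u|<u_0$ and all complex $v$. By analytic continuation it satisfies Eq.~(\ref{LE}), in the form
\beq
\label{LEZ}
4\,\partial_Z\partial_{\bar Z}\Theta-\frac2{Z-\bar Z}\left(\partial_Z\Theta-\partial_{\bar Z}\Theta\right)=\beta-\Theta^n\,.
\eeq

Consider the complex line $u+iv=\zeta_\infty$. The poles of $V+W_0$ lie on lines of constant $u$ or constant $v$, so $\Theta$ has a pole of some order $l\ge2$ along this line. The operator $\partial_Z=(1/Z')\partial_\zeta$ lowers the order of the pole, and so does the factor $1/(Z-\bar Z)$. The operator $\partial_{\bar Z}$ does not raise it. The left side of Eq.~(\ref{LEZ}) therefore has order less than $l$, while the right side has order $nl\geq l$. This is again a contradiction.

For every $n>0$ we conclude that $A_3=A_4=0$.

\subsubsection{Exclusion of spheroids}

Equation (\ref{quartic}) now implies that along $\Gamma$
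\beq
\frac{d^2\varpi}{dv^2}=-A_2\varpi\,,\qquad \frac{d^2z}{dv^2}=-A_2z-\frac{A_1}2\,.
\eeq
On $\Gamma$ the function $\varpi$ is not constant and attains a positive maximum, so $A_2>0$. After shifts of $z$ and $v$ we have $\varpi=R_e\sin\theta$ and $z=R_p\cos\theta+z_1\sin\theta$, with $\theta=\sqrt{A_2}\,v$. The reality of $A_0=-A_2[R_p^2+(z_1+iR_e)^2]$ gives $z_1=0$. Hence $\Sigma$ is a spheroid, and $R_p^2\neq R_e^2$ by assumption.

The series (\ref{Zseries}) sums to the confocal coordinates $z=Q_p(u)\cos\theta$, $\varpi=Q_e(u)\sin\theta$, for which $Q_p^2-R_p^2=Q_e^2-R_e^2\equiv X(u)$, with $X(0)=0$ and $X'(0)<0$. Define the nonconstant function $Y(v)=R_p^2\sin^2\theta+R_e^2\cos^2\theta$. Then
\beq
\label{spheroid}
\lambda=A_2(X+Y)\,,\qquad g^2=A_2Y\,,\qquad B|_{u=0}=\frac{2X'(0)}Y+{\rm const}\,.
\eeq
As $g$ is not constant, Eq.~(\ref{Wn}) excludes noninteger $n$.

For integer $n$ we compare $\Theta$ with
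\beq
\label{ThetaM}
\Theta_M=\frac{A_2XY}{X'(0)}=\frac{A_2R_e^2R_p^2}{|X'(0)|}\left(1-\frac{\varpi^2}{R_e^2}-\frac{z^2}{R_p^2}\right)\,.
\eeq
This function has the same surface and the same surface gravity as $\Theta$, and $\nabla^2\Theta_M=\beta_M$ is a negative constant. Moreover, $\lambda/\Theta_M=X'(0)(1/X+1/Y)$ has a constant coefficient of $u$. That coefficient is given by Eq.~(\ref{W01}) with $\beta$ replaced by $\beta_M$ and without the last term. Subtracting the two formulas and using Eq.~(\ref{spheroid}), we obtain
\beq
-\frac{8(\beta-\beta_M)X'(0)}Y+2\delta_{n1}A_2Y={\rm const}\,.
\eeq
The functions $1/Y$, $Y$ and $1$ are linearly independent, so $\beta=\beta_M<0$. This contradicts $\beta\ge0$ and completes the nonspherical case.

\subsection{The effective geometry}

It remains to consider uniform rotation with a spherical surface. Gidas, Ni and Nirenberg \cite{gnn} proved that a positive solution of $\nabla^2\Theta+f(\Theta)=0$ in a ball, of class $C^2$ up to the boundary and vanishing there, is radial whenever $f$ is the sum of a $C^1$ function and an increasing function. This applies to $f=\Theta^n-\beta$. The potential $\chi$ is then radial as well, and $\Theta=-\chi+\beta\varpi^2/4$ forces $\beta=0$. A uniformly rotating polytrope thus never has a spherical surface.

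Combining this with Propositions 1 and 2 and Sec.~\ref{sec:equil}, we arrive at the main result.

\medskip\noindent{\bf Theorem.} {\it Consider a regular self-gravitating polytrope of index $n>0$ whose angular velocity $\omega(\varpi)$ does not vanish identically in $D$. Then every stationary constant of motion of the null geodesics of the acoustic metric (\ref{metric}) which is polynomial in the momenta equals, on the null cone, a polynomial in $E$ and $L$ with constant coefficients.}
\medskip

Equivalently, every stationary conformal Killing tensor is a constant combination of symmetrized products of $\partial_\eta$ and $\partial_\phi$, up to a term containing the metric as a factor. For a Killing tensor the cofactor of the metric is again a Killing tensor. By induction on the rank, every stationary Killing tensor is a constant-coefficient polynomial in $\partial_\eta$, $\partial_\phi$ and the metric. Timelike and spacelike geodesics therefore have no hidden polynomial constant either.

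The matching to the exterior potential was used only to obtain the regularity of the surface and to exclude the sphere. A truncation of Williams' series is an exact entire solution of Eq.~(\ref{LE}) with $n=1$. The conclusion therefore also holds for truncated backgrounds such as that of Ref.~\cite{bcfg}, at every order of truncation which gives a closed, connected, nonspherical surface with $g\neq0$.

Neither $\omega\not\equiv0$ nor $n>0$ can be dropped. A nonrotating sphere conserves the total angular momentum. The profile (\ref{ThetaM}), which is that of a Maclaurin spheroid and corresponds formally to $n=0$, separates in confocal coordinates. For uniform rotation it has the quadratic integral
\beq
I_M=R_e^2\,(p_x^2+p_y^2)+R_p^2\,p_z^2-(\vec x\cdot\vec p\,)^2\,,
\eeq
as one checks directly from Hamilton's equations.

\subsection{Perturbations}

Let the rotation be uniform and nonzero. In the corotating frame the rays are generated by
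\beq
H=\Theta\,|\vec p\,|^2\,.
\eeq
By the Theorem, a polynomial in $\vec p$ which Poisson commutes with $H$ equals a polynomial in $\epsilon$ and $L$ for both signs of $\epsilon=\pm\sqrt H$. It is therefore a polynomial in $H$ and $L$. This has three consequences.

First, the ray dynamics is not Liouville integrable in the real-analytic class. Indeed, each homogeneous term in the momentum expansion of an analytic integral on $T^*D$ is itself an integral \cite{whittaker}. Every analytic integral is thus functionally dependent on $H$ and $L$.

Second, the result extends to the dispersion relation of Ref.~\cite{lg}, in which the squared frequency is a multiple of $H$ plus the square of an axisymmetric cutoff frequency. The part of highest degree of a polynomial integral of that Hamiltonian commutes with $H$. It can be removed by subtracting a polynomial in the squared frequency and $L$. By induction on the degree, there are no other polynomial integrals.

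Third, consider the wave equation $\nabla^\mu\nabla_\mu\psi_1=0$, which governs the velocity potential when the vortical correction and the gravitational backreaction are neglected \cite{bcfg}. In the corotating frame it reads
\beq
\partial_\eta^2\psi_1={\cal A}\psi_1\,,\qquad {\cal A}=\Theta\nabla^2+n\,\nabla\Theta\cdot\nabla\,.
\eeq
Let a linear differential operator with smooth coefficients on $D$ commute with ${\cal A}$. Its principal symbol Poisson commutes with $H$, so it is the principal symbol of a polynomial in ${\cal A}$ and $\partial_\phi$. Subtracting this polynomial lowers the order. Hence {\it every such operator is a polynomial in ${\cal A}$ and $\partial_\phi$.} In particular, no differential operator on $D$ can supply a further separation constant, whatever coordinates are used.

\section{Concluding remarks}

We have determined all stationary Killing and conformal Killing tensors of the effective geometry of a rotating polytrope. The failure of separation noticed in Ref.~\cite{bcfg}, for one index and one coordinate system, is intrinsic. It persists for all positive indices, for all rotation laws and for integrals of every degree, and it sets in at arbitrarily slow rotation.

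The Theorem supplies a rigorous counterpart to the numerical findings of Ref.~\cite{lg}, but it does not prove that the rays have positive entropy. Nor does it exclude integrals which are merely smooth or are defined only on part of phase space, so it is compatible with the islands and whispering gallery rays found there. Integrals with general explicit time dependence, and configurations exactly at mass shedding, have not been treated.

Since Propositions 1 and 2 depend only on how the sound speed vanishes at the surface, they apply to other equations of state with an expansion of the form (\ref{expTheta}). For such models, only the separable profiles of Proposition 2 and the case of a spherical surface remain to be examined.

\appendix

\section{Expansions at the surface}

\subsection{The equilibrium}

We use the partial hodograph method of Ref.~\cite{kns}. Extend $\Theta$ outside $D$ by Eq.~(\ref{equil}). The density is bounded, so $\Theta$ is $C^1$. The density is then H\"older continuous, so $\Theta\in C^{2,\gamma}$ for some $\gamma>0$. Inside $D$ the function $\Theta$ is smooth by elliptic regularity. Since $g\ne0$, the fluid coincides near $\Sigma$ with the region $\Theta>0$.

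Near a point of $\Gamma$ choose Cartesian meridional coordinates with $\partial\Theta/\partial x_2>0$, and write $x_2=h(x_1,t)$ with $t=\Theta$. With subscripts denoting derivatives, Poisson's equation becomes, on both sides of $t=0$,
\beq
\label{hodo}
h_t^2h_{11}-2h_1h_th_{1t}+(1+h_1^2)h_{tt}=h_t^3\max(t,0)^n+J(x_1,h,h_1,h_t)\,,
\eeq
where $J$ is smooth. This equation is elliptic, and its only nonsmooth coefficient is H\"older continuous and independent of $x_1$. Interior Schauder estimates for difference quotients in $x_1$ therefore give $\partial_1^jh\in C^{2,\gamma}$ for every $j$, by induction. In particular $\Gamma$ is smooth.

For $t\ge0$, solve Eq.~(\ref{hodo}) for $h_{tt}$ and integrate from $t=0$. If $h_t$ and its $x_1$ derivatives have expansions with remainder $O(t^l)$, this yields expansions with remainder $O(t^{l+1})$. Starting from $l=0$, we obtain a full expansion of $h_t$ in the powers $t^{i+j(n+1)}$, with smooth coefficients and a positive leading term. Equation (\ref{hodo}) also justifies termwise differentiation in $t$. Integrating and inverting gives Eq.~(\ref{expTheta}).

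\subsection{The integrals}

Expansions of geodesics at a boundary of this kind were obtained for smooth Riemannian metrics in Ref.~\cite{dhikm}. The version needed here follows directly.

Restrict $(v,k,E,L)$ to a small neighborhood of $(v_1,0,1,0)$, where $v_1$ is any point of $\Gamma$. For small $u$ the null condition has two real roots $p_\pm\simeq\pm(E-\omega_0L)u^{-1/2}$. On each of the two families of rays, $y=\sqrt u$ can be used as parameter, and
\beq
\frac{dv}{dy}=-2y\,\frac{\partial p_\pm}{\partial k}\,,\qquad \frac{dk}{dy}=2y\,\frac{\partial p_\pm}{\partial v}\,.
\eeq
Denote this vector field by ${\cal Y}_\pm$. Together with all its derivatives in $(v,k,E,L)$, it is continuous up to $y=0$ and has an expansion in nonnegative powers of $y$. Its solutions therefore extend to $y=0$ and depend smoothly on their data.

The functions $I_\pm=a+p_\pm b$ are constant along these solutions and smooth on a section $y=y_0>0$. Hence they extend continuously to $y=0$ with all their derivatives in $(v,k,E,L)$, and
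\beq
I_\pm(y)=I_\pm(0)-\int_0^y{\cal Y}_\pm I_\pm\,dy'\,.
\eeq
Each iteration of this identity gains at least one power of $y$. This gives full expansions of $I_\pm$ in nonnegative powers, which can be differentiated termwise. The same then holds for
\beq
b=\frac{I_+-I_-}{p_+-p_-}\,,\qquad a=I_+-p_+b\,.
\eeq

The coefficients of a polynomial of bounded degree are fixed linear combinations of its values at finitely many points of any open set. The expansions therefore hold for each coefficient of the polynomials $a$ and $b$. Finally, if these expansions vanish, then $I_\pm(0)=0$. Thus $I$ vanishes on an open set of rays, and so on the whole null cone over an open subset of $D$.

\end{document}
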